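\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Open contact three-manifolds with the same symplectization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectization of an open contact $3$-manifold does not determine it, even up to homeomorphism. The standard symplectic $\R^4$ is the symplectization of uncountably many tight contact manifolds, one of which is the Whitehead manifold. There are also examples among interiors of compact manifolds with convex boundary. For increasing unions of contact handlebodies, we classify the symplectizations by homotopy type and Euler class.
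\end{abstract}

\maketitle

\section{Introduction}

This article gives a negative answer to the symplectization question for open contact manifolds of dimension three.

\begin{theorem}\label{thm:main}
There are uncountably many pairwise non-homeomorphic contractible $3$-manifolds, among them the Whitehead manifold, which carry a tight contact structure whose symplectization is exact symplectomorphic to the standard $\R^4$.
\end{theorem}

The question is whether contact manifolds with symplectomorphic symplectizations are contactomorphic \cite[p.~239]{CE}. Courte \cite{Co1,Co2} found closed counterexamples in dimensions at least five, and asked what happens in dimension three, where his $h$-cobordisms are not available. The results obtained since then in dimension three point towards rigidity. Iida \cite{I1} proves that closed contact $3$-manifolds with symplectomorphic symplectizations are diffeomorphic. He also proves that they are contactomorphic if both are overtwisted, and treats further classes in \cite{I2}.

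Our construction needs an end. It does not decide the question for closed $3$-manifolds, which is Problem~40 of \cite{MS} and remains open.

The end need not be wild, however. We show that the symplectization does not see where a contact $1$-handle is attached (Theorem~\ref{thm:handles}). For instance, $S^1\times S^2$ minus a point and $\R^3$ minus an unknot carry tight contact structures, convex at infinity, with the same symplectization. We also obtain a complete classification for increasing unions of contact handlebodies (Theorem~\ref{thm:class}).

Theorem~\ref{thm:main} is a symplectic version of the theorem of Shapiro, Glimm \cite{Gl} and McMillan \cite{M1} on products of contractible $3$-manifolds with a line, and the underlying manifolds are of the type introduced in \cite{M2}. The back-and-forth argument at the end of the proof goes back to Mazur, and was used in symplectic geometry in \cite{EG} and \cite{Co1}. The flexibility on which it relies is that of subcritical Weinstein handles \cite{CE}. The new point is to find such handles in a symplectization. The cylinder over a Legendrian arc is a Lagrangian strip, so it has critical dimension. But over a contact $1$-handle, every compact set can be compressed towards an arc (Lemma~\ref{lem:contract}), and arcs do not knot in dimension four.

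Contact structures are cooriented, and contact embeddings preserve coorientations. The symplectization of $(V,\xi=\ker\alpha)$ is $SV=\R\times V$ with the form $\lambda=e^t\alpha$. We write $\varphi_\tau$ for the translation by $\tau$ in $t$. A contact embedding $k$ lifts to an embedding $Sk$ which preserves $\lambda$. An embedding $f$ between open subsets of symplectizations is \emph{conformal} if $f^*\lambda=a\lambda+dH$ for a constant $a>0$, and \emph{exact} if $a=1$. If $f$ is conformal, then
$$f^\natural=\varphi_{-\log a}\circ f$$
is exact. A \emph{domain} is a compact connected submanifold of codimension zero. Contact and Hamiltonian isotopies have compact support.

\section{An uncountable family}\label{sec:family}

We construct the manifolds of Theorem~\ref{thm:main}, and isolate the property of them which the proof uses. Other manifolds with this property appear in Section~\ref{sec:general}.

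Consider the solid torus
$$T=\{(x,y,z)\in\R/2\pi\Z\times\R^2 : y^2+z^2\le 1\}$$
with the tight contact structure $\ker(dz-y\,dx)$. Scaling $(y,z)$ preserves this structure. Hence every Legendrian knot has arbitrarily thin tubular neighbourhoods contactomorphic to $T$.

For $n\ge1$, let $P_n\subset\Int T$ be a Legendrian representative of a Whitehead double of the $(n,1)$-cable of the core. For $P_1$ we make a specific choice. The usual Legendrian Whitehead double of the core is untwisted with respect to the contact framing and has $tb=1$. We stabilize it once, so that its contact framing is its Seifert framing. Let $\iota_n\colon T\to\Int T$ be a contact embedding onto a tubular neighbourhood of $P_n$.

Given a sequence $\bn=(n_1,n_2,\dots)$ of positive integers, let
$$V(\bn)=T_1\cup T_2\cup\cdots,$$
where each $T_j$ is a copy of $T$, included in $T_{j+1}$ by $\iota_{n_j}$.

\begin{lemma}\label{lem:top}
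The contact manifolds $V(\bn)$ are contractible and tight. They realize uncountably many homeomorphism types, and $V(1,1,\dots)$ is the Whitehead manifold.
\end{lemma}

\begin{proof}
Every compact set lies in some $T_j$, which is tight and null-homotopic in $T_{j+1}$. This gives the first assertion. With our choice of framings, the construction of $V(1,1,\dots)$ is Whitehead's.

To distinguish the manifolds we follow \cite{M2}. The \emph{index} of a solid torus contained in another is the least number of points in which its core meets a meridian disc of the larger one. Schubert \cite{Sch} proved that the index is multiplicative for nested solid tori. In particular $T_j$ has index $2n_j$ in $T_{j+1}$.

For each non-empty set $\Pi$ of odd primes, choose a sequence $\bn$ in $\Pi$ which takes every value infinitely often. Suppose that $\Pi$ and $\Pi'$ give homeomorphic, hence diffeomorphic, manifolds, and identify them. For every large $i$ there is $j$ with $T'_1\subset T_i\subset T_{i+1}\subset T'_j$. Then $2n_i$ divides $\prod_{l<j}2n'_l$. Thus $\Pi\subset\Pi'$, and by symmetry $\Pi=\Pi'$.
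\end{proof}

Let $V$ be a connected open contact $3$-manifold, and let $K\subset V$ be a domain with convex boundary. This means that some contact vector field points outward along $\partial K$. An \emph{arc system} for $K$ is a finite union $\Gamma$ of disjoint Legendrian arcs which meet $K$ exactly at their endpoints, transversely to $\partial K$.

We call the pair $(V,K)$ \emph{subcritical} if, for each compact set $A\subset V$, there is an arc system $\Gamma$ with the following property: for every neighbourhood $\cO$ of $K\cup\Gamma$, some contact isotopy fixed near $K$ moves $A$ into $\cO$.

\begin{lemma}\label{lem:criterion}
Suppose that every compact subset of $V$ lies in a domain $N$, with $K\subset\Int N$, which has an arc system $\Gamma$ and a contact vector field $X$ such that
\begin{itemize}
\item $X$ points outward along $\partial N$ and along $\partial K$;
\item the backward flow of $X$ carries $N$ into any neighbourhood of $K\cup\Gamma$.
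\end{itemize}
Then $(V,K)$ is subcritical.
\end{lemma}

\begin{proof}
Given $\cO$, choose an outer collar $\partial K\times[0,\eta]\subset\cO$ on which $X=\partial_r$. Multiply the Hamiltonian of $X$ by a function $\chi(r)\ge0$ which vanishes near $r=0$ and equals $1$ near $r=\eta$, and extend it by zero over $K$. The new contact vector field is $\chi X+Y$, where $Y\in\xi$ and $i_Yd\alpha|_\xi$ is a multiple of $dr|_\xi$. Hence $dr(Y)=0$. A backward trajectory therefore follows $X$ until it enters the collar, and then stays there. It remains to cut off the Hamiltonian outside $N$.
\end{proof}

Let $B$ be a small round ball about the origin of $T=T_1$. We also regard it as a ball in $(\R^3,\ker(dz-y\,dx))$.

\begin{corollary}\label{cor:subcritical}
The pairs $(\R^3,B)$ and $(V(\bn),B)$ are subcritical.
\end{corollary}

\begin{proof}
In $\R^3$ use $x\partial_x+y\partial_y+2z\partial_z$ and $\Gamma=\emptyset$. On $T$ use
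$$X=\sin x\,\partial_x+(2-\cos x)\,y\,\partial_y+2z\,\partial_z,$$
which satisfies $L_X\alpha=2\alpha$. It points outward along $\partial T$ and $\partial B$, and its backward flow contracts $T$ onto the core. Take for $\Gamma$ the part of the core outside $\Int B$.

By the contact disc theorem \cite[Section~2.6]{Ge}, any two contact embeddings of $B$ in $\Int T$ are related by a contact isotopy. So each pair $(T_j,B)$ is contactomorphic to $(T,B)$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sec:formal} reduces the theorem to a statement about subcritical pairs. We study embeddings near arcs in Section~\ref{sec:arcs}, and compress compact sets towards arcs in Section~\ref{sec:contract}. The symplectomorphism is assembled in Section~\ref{sec:limit}.

\subsection{A homotopy criterion}\label{sec:formal}

Let $(V,K)$ and $(V',K)$ be subcritical pairs with the same $K$. By this we mean that a contactomorphism between neighbourhoods of $K$ in $V$ and in $V'$ has been fixed. We use it to identify these neighbourhoods, and choose contact forms which agree there.

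\begin{proposition}\label{prop:criterion}
Suppose that there is a homotopy equivalence $u\colon V\to V'$, covered by a fibrewise orientation-preserving isomorphism $\xi\to\xi'$, and that both maps are the identity near $K$. Then $SV$ and $SV'$ are exact symplectomorphic.
\end{proposition}

This implies Theorem~\ref{thm:main}. Indeed, the hypothesis holds for $(V(\bn),B)$ and $(\R^3,B)$, because both manifolds are contractible. Moreover, setting $s=e^t$, the symplectic form of $S\R^3$ is $ds\wedge dz+dx\wedge d(sy)$. So $S\R^3$ is the product of a half-plane and a plane, which is symplectomorphic to $\R^4$. Exactness is automatic on $\R^4$.

We fix some notation for the proof of the proposition. For a domain $Q$ in the common neighbourhood of $K$, put
$$Q_-=(-\infty,0]\times Q .$$
This is a closed subset of both $SV$ and $SV'$. If $A\subset SV$ is compact, a \emph{$Q$-embedding on $A$} is an exact embedding of a neighbourhood of $Q_-\cup A$ into $SV'$ which is the identity near $Q_-$. We use the same term when the target is $SV$, or when $V$ and $V'$ are exchanged.

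A \emph{formal map} is a continuous map of tangent bundles, defined over a subset, which is linear on each fibre and multiplies the symplectic form by a positive number. The differential of a conformal embedding is an example.

The tangent bundle of $SV$ is the sum of $\xi$ and the trivial bundle spanned by $\partial_t$ and the Reeb field. After rescaling the map $\xi\to\xi'$, we thus obtain a formal map $\bu$ covering $\mathrm{id}\times u$. It is the identity near $\R\times K$.

Since the inclusion of a domain is a cofibration, $u$ has a homotopy inverse $v$ relative to a neighbourhood of $K$. Lifting the homotopy $uv\simeq\mathrm{id}$ to $\xi'$ gives a formal map $\bv$ with $\bu\bv\simeq\mathrm{id}$ relative to $\R\times K$. The same construction gives a right homotopy inverse of $\bv$, so also $\bv\bu\simeq\mathrm{id}$ relative to $\R\times K$.

\subsection{Embeddings near arcs}\label{sec:arcs}

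A \emph{bridge system} over $Q$ is a finite union $L\subset SV$ of disjoint embedded arcs which meet $Q_-$ exactly at their endpoints. We require the endpoints to lie on $\{0\}\times\Int Q$, and $L$ to be transverse to this hypersurface there.

\begin{lemma}\label{lem:arcs}
Let $L$ be a bridge system over $Q$.
\begin{enumerate}
\item[(a)] Every formal map over $Q_-\cup L$ which is the identity over $Q_-$ is homotopic, relative to $Q_-$, to the differential of a $Q$-embedding on $L$.
\item[(b)] Let $F_0,F_1$ be $Q$-embeddings on $L$ whose differentials are homotopic relative to $Q_-$. Then they are joined by a smooth path $F_r$ of exact embeddings of one neighbourhood of $Q_-\cup L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). Part (a) is the same argument without the parameter $r$.

Let $\Phi_r$ be the formal homotopy and $\gamma_r\colon L\to SV'$ the maps that it covers. We may assume that $\Phi_r$ is the identity near the endpoints of $L$, and is stationary near $r=0$ and $r=1$. All modifications below are fixed on these sets, and $\Phi_r$ is carried along by homotopy lifting.

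Pushing upward in $t$ shows that the inclusion of $SV'\setminus Q_-$ in $SV'$ is a homotopy equivalence. So we may assume that $\gamma_r$ sends the interiors of the arcs into $SV'\setminus Q_-$.

Next we arrange that $\gamma_r$ is an immersion and that, for each arc $L_i$ of $L$,
\begin{equation}\label{eq:action}
\int_{L_i}\gamma_r^*\lambda=\int_{L_i}\lambda .
\end{equation}
This holds for $r=0,1$, because a primitive of $F_r^*\lambda-\lambda$ is constant on the connected set $Q_-$. An arc satisfies \eqref{eq:action} exactly when it lifts to a curve in $SV'\times\R$, tangent to the contact structure $\ker(dw-\lambda)$, which runs from $w=0$ to $w=\int_{L_i}\lambda$. By Gromov's $h$-principle for isotropic immersions \cite{EM}, a one-parameter family of arcs in a contact $5$-manifold can be $C^0$-approximated by a family of isotropic immersions, relative to a neighbourhood of the boundary on which it already is one. Projecting such a family to $SV'$ gives the claim.

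In dimension four, a generic one-parameter family of immersed arcs has no double points. The constraint \eqref{eq:action} does not affect this transversality argument, since a perturbation near two points can be compensated elsewhere on the arcs. We may therefore assume that every $\gamma_r$ is an embedding.

Rescale $\Phi_r$ to be symplectic, and let $\nu$ be a non-vanishing tangent field of $L$. Over each square $L_i\times[0,1]$, the vectors $\Phi_r(\nu)$ and $d\gamma_r(\nu)$ are non-vanishing sections of a bundle of rank four, and they agree near the boundary. Since $\pi_2(S^3)=0$, they are homotopic relative to the boundary. Lifting this homotopy through the fibration $Sp(4,\R)\to\R^4\setminus0$, we arrange that $\Phi_r$ extends $d\gamma_r$.

Now extend $\gamma_r$ to embeddings of a neighbourhood of $L$ with differential $\Phi_r$ along $L$, equal to the given maps for $r=0,1$ and to the identity near the endpoints. Moser's argument makes them symplectic near $L$, without changing them on $L$, for $r=0,1$, or near the endpoints. Extend them by the identity near $Q_-$. The resulting maps $F_r$ embed a small neighbourhood of $Q_-\cup L$. The closed form $F_r^*\lambda-\lambda$ vanishes near $Q_-$ and, by \eqref{eq:action}, has integral zero on each $L_i$. Hence it is exact.
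\end{proof}

\subsection{Compression}\label{sec:contract}

\begin{lemma}\label{lem:contract}
Let $K\subset\Int Q$ be domains in $V$, and let $\Gamma$ be an arc system for $K$. There are an open neighbourhood $\cO$ of $K\cup\Gamma$ and a bridge system $L$ over $Q$ with the following property. For every compact set $C\subset S\cO$ there is a smooth family $c_\tau$, $\tau\ge0$, of conformal embeddings of a neighbourhood of $(\R\times K)\cup C$ into $SV$ such that
\begin{itemize}
\item $c_0$ is the inclusion, and $c_\tau^\natural$ is the identity near $\R\times K$;
\item for every neighbourhood $\cU$ of $L$, we have $c_\tau(K_-\cup C)\subset Q_-\cup\cU$ for all large $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction is the same near each arc, so we describe it for one. Around a long subarc, choose a box
$$\{|x|\le3,\ |y|\le\delta,\ |z|\le\delta\},\qquad \xi=\ker(dz-y\,dx),$$
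in which the arc is the $x$-axis. We take the box disjoint from $K$, from the rest of $\Gamma$ and from the other boxes. We also arrange that the parts $|x|\ge1$ of the box and the two remaining pieces of the arc lie in $\Int Q$. Over the box, write $\lambda=s(dz-y\,dx)$ with $s>0$.

Let $\chi\colon[-3,3]\to[0,1]$ equal $1$ on $[-2,2]$ and vanish near $\pm3$. Let $\ell$ be a smooth function which is positive on $(-2,2)$ and zero elsewhere, and consider the curve
$$y=z=0,\qquad s=\ell(x),\qquad |x|<2 .$$
Its two ends lie in $Q_-$. Choose $\ell$ large on $[-1,1]$, and such that the curve crosses the level $t=0$ exactly twice, transversely, with $1<|x|<2$. The part of the curve in $t\ge0$ is the required arc of $L$.

Let $\cO$ be the union of two open sets. The first is a thinner box $\{|x|<3,\ |y|<\delta',\ |z|<\delta'\}$. The second is a neighbourhood in $Q$ of $K$ and of the remaining pieces of the arc, which meets the original box only away from the support of $\chi$.

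For $0<\epsilon\le1$, put
$$\rho(x)=1-(1-\epsilon^2)\chi(x),\qquad g(x)=(\epsilon^{-3}-1)\,\ell(x).$$
Define $e_\epsilon(x,y,z,s)=(x,\tilde y,\tilde z,\tilde s)$ by
$$\tilde z=\rho z,\qquad
\tilde s=\epsilon^3\Big(\frac s\rho+g\Big),\qquad
\tilde y=\frac{sy+s\rho'z/\rho-g'\rho z}{s/\rho+g}.$$
This map is injective, $e_1$ is the identity, and
$$\tilde s\,(d\tilde z-\tilde y\,dx)=\epsilon^3\big(s(dz-y\,dx)+d(g\rho z)\big).$$
Away from the support of $\chi$ it equals $\varphi_{3\log\epsilon}$, and we extend it by this translation over the rest of $\cO$.

For $|x|\ge2$ we have $g=g'=0$, so
\begin{equation}\label{eq:outer}
|\tilde y|\le|y|+|\chi'|\,|z|,\qquad |\tilde z|\le|z|,\qquad \tilde s\le\epsilon s .
\end{equation}
For $|x|\le2$ we have $\rho=\epsilon^2$. If also $s\ge1$, this gives
\begin{equation}\label{eq:inner}
|\tilde y|\le\epsilon^2|y|+\epsilon\,|\ell'|\,|z|,\qquad
\tilde z=\epsilon^2z,\qquad
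\tilde s=\epsilon s+(1-\epsilon^3)\,\ell(x).
\end{equation}
Choose $\delta'$ so small that these bounds keep the image over the original box. Then $e_\epsilon$ is a conformal embedding, provided that we restrict to $s>1$ over the thin box.

Given $C$, first translate upward until $s>1$ on the part of $C$ over the box. Then apply $e_\epsilon$, with $\epsilon$ decreasing from $1$ to $0$. After a reparametrization this is the family $c_\tau$.

By \eqref{eq:outer}, the part of $K_-\cup C$ which does not lie over $|x|<2$ is eventually sent into $Q_-$. By \eqref{eq:inner}, on the remaining part $(\tilde y,\tilde z,\tilde s)$ converges uniformly to $(0,0,\ell(x))$. So this part is eventually sent into $Q_-\cup\cU$.
\end{proof}

\subsection{From compact sets to the whole symplectization}\label{sec:limit}

\begin{lemma}\label{lem:exist}
For every compact set $A\subset SV$, there is a $K$-embedding $f$ on $A$, with values in $SV'$, whose differential is homotopic to $\bu$ relative to $K_-$.
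\end{lemma}

\begin{proof}
Choose a domain $Q$, with $K\subset\Int Q$, near which $u$ and its bundle map are the identity. Take an arc system $\Gamma$ for the projection of $A$ to $V$, as in the definition of a subcritical pair, and let $\cO$ and $L$ be given by Lemma~\ref{lem:contract}. There is a contact isotopy $k_r$, fixed near $K$, such that $C=Sk_1(A)$ lies in $S\cO$. Let $c_\tau$ be the corresponding family.

Lemma~\ref{lem:arcs}(a) gives a $Q$-embedding $F$ on $L$ in the class of $\bu$. For a small neighbourhood $\cU$ of $L$, the map $F$ is defined near $Q_-\cup\cU$, and $dF$ is homotopic to $\bu$ there, relative to $Q_-$. For large $\tau$, the map
$$f=(F\circ c_\tau)^\natural\circ Sk_1$$
is therefore an exact embedding near $K_-\cup A$. It is the identity near $K_-$.

To deform $df$ to $\bu$, first replace $dF$ by $\bu$, then let $\tau$ decrease to $0$, and finally undo the isotopy $k_r$. Each step is fixed over $K_-$.
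\end{proof}

\begin{lemma}\label{lem:unique}
For every compact set $C\subset SV$ there is a compact set $A\supset C$ with the following property. Let $F$ be a $K$-embedding on $A$, with values in $SV$, whose differential is homotopic to the identity relative to $K_-$. Then $F$ agrees on $C$ with a Hamiltonian diffeomorphism of $SV$.
\end{lemma}

\begin{proof}
Enlarge $C$ to a domain. Since $\partial K$ is convex, a contact isotopy moves $K$ to a domain $K'\subset\Int K$, and the pair $(V,K')$ is subcritical. Use its defining property, followed by Lemma~\ref{lem:contract} for $K'\subset\Int K$. We obtain a bridge system $L$ over $K$ and conformal embeddings $c_\tau\colon C\to SV$, starting at the inclusion, such that $c_\tau(C)\subset K_-\cup\cU$ for every neighbourhood $\cU$ of $L$ and all large $\tau$. In particular there is a compact set $A\supset C\cup L$ with $c_\tau(C)\subset K_-\cup A$ for all $\tau$.

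Let $F$ be as in the statement. By Lemma~\ref{lem:arcs}(b), exact embeddings $F_r$ of a neighbourhood of $K_-\cup L$ join the inclusion to $F$. Choose $\tau_0$ so that $c_{\tau_0}(C)$ lies in this neighbourhood. The three paths
$$c_\tau^\natural\quad(\tau\colon0\to\tau_0),\qquad
(F_r\circ c_{\tau_0})^\natural\quad(r\colon0\to1),\qquad
(F\circ c_\tau)^\natural\quad(\tau\colon\tau_0\to0)$$
join the inclusion of $C$ to $F|_C$ through exact embeddings. The velocity field of such a path is Hamiltonian. Extending its Hamiltonian with compact support gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Exhaust $SV$ and $SV'$ by domains $A_j$ and $A'_j$. Lemma~\ref{lem:exist} gives $K$-embeddings $f_j$ on $A_j$ in the class of $\bu$, and $g_j$ on $A'_j$ in the class of $\bv$. We claim the following.

\begin{quote}
$(*)$ Let $C\subset SV$ be compact and let $j$ be large. For every Hamiltonian diffeomorphism $h$ of $SV'$ and all sufficiently large $k$, the map $g_khf_j$ agrees on $C$ with a Hamiltonian diffeomorphism of $SV$.
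\end{quote}

Take $A$ as in Lemma~\ref{lem:unique}, then $j$ with $A\subset A_j$, and $k$ with $f_j(A)\subset A'_k$. The map $g_kf_j$ is a $K$-embedding on $A$ in the class of $\bv\bu\simeq\mathrm{id}$. This proves $(*)$ for $h=\mathrm{id}$. In general, take $k$ so large that $\Int A'_k$ also contains the support of a Hamiltonian isotopy leading to $h$. Then $g_khg_k^{-1}$ extends by the identity to a Hamiltonian diffeomorphism of $SV$, and $(*)$ follows. The same statement holds with the two manifolds exchanged.

We now choose, inductively, exhausting sequences of domains $C_i\subset SV$ and $C'_i\subset SV'$, and maps $F_i$ and $G_i$. Each $F_i$ is some $f_j$, with $j$ large enough for $(*)$ on $C_i$, followed by a Hamiltonian diffeomorphism. The maps $G_i$ are obtained in the same way from the $g_k$. We require
$$F_i(C_i)\subset C'_i,\qquad G_iF_i=\mathrm{id}\ \text{ on }C_i,$$
$$G_i(C'_i)\subset C_{i+1},\qquad F_{i+1}G_i=\mathrm{id}\ \text{ on }C'_i .$$
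Given $F_i$, choose $C'_i$ containing $F_i(C_i)\cup A'_i$. Take $k$ large enough for $(*)$ on $C'_i$, and such that $g_kF_i$ agrees on $C_i$ with a Hamiltonian diffeomorphism $h$. Set $G_i=h^{-1}g_k$. The choice of $C_{i+1}$ and $F_{i+1}$ is symmetric.

On $C_i$ we have $F_{i+1}=F_{i+1}G_iF_i=F_i$, and likewise $G_{i+1}=G_i$ on $C'_i$. The two sequences therefore define mutually inverse symplectomorphisms $F\colon SV\to SV'$ and $G\colon SV'\to SV$. The closed form $F^*\lambda-\lambda$ is exact on every $C_i$. Its periods vanish, so it is exact.
\end{proof}

\section{Further consequences}\label{sec:general}

Proposition~\ref{prop:criterion} applies whenever contact $1$-handles are attached. Let $N$ be obtained from a domain $K$ with convex boundary by adding a collar and contact $1$-handles. By construction \cite{Gi}, $N$ carries a contact vector field as in Lemma~\ref{lem:criterion}, for which $\Gamma$ is the union of the cores of the handles, extended across the collar. When $K$ is a Darboux ball, $N$ is a \emph{contact handlebody}, that is, a standard neighbourhood of a connected Legendrian graph.

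\begin{theorem}\label{thm:class}
Let $V$ and $V'$ be open contact $3$-manifolds, each exhausted by contact handlebodies. The following are equivalent:
\begin{enumerate}
\item[(i)] $SV$ and $SV'$ are exact symplectomorphic;
\item[(ii)] $SV$ and $SV'$ are symplectomorphic;
\item[(iii)] there is a homotopy equivalence $u\colon V\to V'$ with $u^*e(\xi')=e(\xi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) because $c_1(SV)=e(\xi)$.

Assume (iii), and embed $B$ in both manifolds. As in Corollary~\ref{cor:subcritical}, the contact disc theorem shows that $(V,B)$ and $(V',B)$ are subcritical. Oriented plane bundles are classified by their Euler class, so $u$ is covered by an isomorphism $\xi\to\xi'$. Since $B$ is contractible, a homotopy makes both maps the identity near $B$. Proposition~\ref{prop:criterion} gives (i).
\end{proof}

If $V$ is the contactization of a Liouville surface $\Sigma$ of finite type, then $SV$ is the subcritical Weinstein manifold $\Sigma\times\R^2$. In that case Theorem~\ref{thm:class} recovers a known classification \cite{CE}.

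The examples of Section~\ref{sec:family} can also be inserted at a puncture of any contact manifold.

\begin{theorem}
Let $Y$ be a closed connected contact $3$-manifold. For every $\bn$, the symplectization of $Y\#V(\bn)$ is exact symplectomorphic to that of $Y\#\R^3=Y\setminus\{\mathrm{pt}\}$.
\end{theorem}

\begin{proof}
Form the connected sums along $B$, and let $K$ be the complement of an open Darboux ball in $Y$. Subcriticality depends only on the part of the manifold outside $\Int K$, so both pairs are subcritical by Corollary~\ref{cor:subcritical}. Since $V(\bn)$ is contractible, $V(\bn)\setminus\Int B$ deformation retracts onto $\partial B$. Thus both connected sums deformation retract onto a common neighbourhood of $K$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

We end with manifolds of finite type.

\begin{theorem}\label{thm:handles}
Let $K$ be a compact connected contact $3$-manifold with non-empty convex boundary. Add a collar and $m$ contact $1$-handles to $K$, and let $V$ be the interior of the result. Up to exact symplectomorphism, $SV$ depends only on $K$ and $m$.
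\end{theorem}

\begin{proof}
The manifold $V$ is exhausted by smaller copies of its closure, so $(V,K)$ is subcritical by Lemma~\ref{lem:criterion}. Since $K$ is connected, $V$ is homotopy equivalent, relative to a neighbourhood of $K$, to the wedge of this neighbourhood with $m$ circles. An isomorphism of oriented plane bundles always extends over $1$-cells. Hence any two such manifolds satisfy the hypothesis of Proposition~\ref{prop:criterion}.
\end{proof}

Take for $K$ the standard $S^3$ minus $r$ open Darboux balls, and attach $r-1$ handles. The result is tight, because contact $1$-handles preserve tightness \cite{Col}. Depending on the positions of the handles, it has any number of ends from $1$ to $r$. So, for every $r$, there are $r$ tight contact manifolds, convex at infinity, with the same symplectization and with different numbers of ends. For $r=2$ they are $S^1\times S^2$ minus a point and $\R^3$ minus an unknot.

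\end{document}
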